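\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\restate}[2]{\medskip\noindent\textbf{Theorem~\ref{#1}.} \emph{#2}\par}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\mb}{mb}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cov}{Cov}

\title{A Nearly Optimal EPTAS for Max-Cut on Interval Graphs}
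\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ahmadzadeh and Alimi recently showed that Max-Cut and Max-Bisection on $n$-vertex interval graphs can be approximated within $1-\eps$ in time $2^{O(\eps^{-2}\log^3(2/\eps))}n^2$. We give a deterministic algorithm for both problems that runs in time $2^{O(1/\eps)}n+O(n\log n)$.

The dependence on $\eps$ is nearly optimal. A running time of $2^{O(\eps^{-\alpha})}n^{O(1)}$ with $\alpha<1$ would solve 3-SAT on formulas of length $s$ in time $2^{s^{\alpha+o(1)}}$, far beyond the recent algorithms that refute the Exponential Time Hypothesis. The term $n\log n$ is necessary for deterministic Max-Cut algorithms that only compare endpoints.

We also show that chordality is not needed for an efficient approximation scheme. Max-Cut, and more generally Boolean Max-2-CSP, has a randomized one on all graphs without asteroidal triples. For Boolean Max-2-CSP, the previous running time was $n^{\mathrm{poly}(1/\eps)}$ even on interval graphs.
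\end{abstract}

\section{Introduction}

For a graph $G$ and a vertex set $S$, let $\cut_G(S)$ count the edges between $S$ and its complement. Max-Cut asks for the maximum $\mc(G)$ of this quantity, and Max-Bisection for its maximum $\mb(G)$ subject to $|S|=\lfloor n/2\rfloor$. On general graphs, Goemans and Williamson~\cite{GW} approximate Max-Cut within about $0.878$. On a restricted class one may hope for an efficient polynomial-time approximation scheme (EPTAS), which achieves the ratio $1-\eps$ in time $f(\eps)n^{O(1)}$.

For interval graphs, NP-hardness was proved by Adhikary, Bose, Mukherjee, and Roy~\cite{ABMR}, and the Goemans--Williamson ratio was first exceeded by Ahn, DeHaan, Kim, and Lee~\cite{ADKL}. Two approximation schemes appeared in November 2026. Ahmadzadeh and Alimi~\cite{AA} gave a deterministic EPTAS for Max-Cut and Max-Bisection. DeHaan and Lee~\cite{DL} gave a randomized scheme that allows an arbitrary constraint on each edge but takes time $n^{\mathrm{poly}(1/\eps)}$. This paper asks how fast such a scheme can be, and which property of interval graphs makes it possible.

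\subsection{Results}

Our main result makes the exponent linear in $1/\eps$, with no logarithmic factor, and the dependence on $n$ nearly linear.

\newcommand{\thmMain}{Given $n$ intervals with intersection graph $G$ and $\eps\in(0,1)$, a cut of size at least $(1-\eps)\mc(G)$ and a bisection of size at least $(1-\eps)\mb(G)$ can be found deterministically in time $2^{O(1/\eps)}n+O(n\log n)$.}
\begin{theorem}\label{thm:main}\thmMain\end{theorem}

The best exponent we know of in earlier work is quadratic in $1/\eps$ even for unit interval graphs; see the bound $O(m)+2^{O(1/\eps^2)}$ reported in~\cite[Section~1.1]{AA}. Our second result shows that accuracy $\eps$ on interval graphs is enough to simulate arbitrary graphs with $\Theta(1/\eps)$ vertices.

\newcommand{\thmLower}{Suppose that Max-Cut or Max-Bisection on interval graphs can be approximated within $1-\eps$ in time $f(\eps)n^{O(1)}$. Then, for every fixed $\gamma\in(0,1)$, Max-Cut on arbitrary $k$-vertex graphs can be approximated within $1-\gamma$ in time $f(\gamma^2/(84k))\,k^{O(1)}$. If $f(\eps)=2^{O(\eps^{-\alpha})}$ for a constant $\alpha\in(0,1)$, then 3-SAT on formulas of length $s$ can be decided in time $2^{s^{\alpha+o(1)}}$.}
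\begin{theorem}\label{thm:lower}\thmLower\end{theorem}

The last conclusion contradicts the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH}. Under that hypothesis, the power of $1/\eps$ in Theorem~\ref{thm:main} is therefore optimal. We do not assume the Exponential Time Hypothesis. The algorithms announced in October 2026 that refute it save only a polylogarithmic factor in the exponent (see~\cite{OAI,SS}), and leave the weaker hypothesis standing. Whether a similar saving is possible in Theorem~\ref{thm:main} remains open. Proposition~\ref{prop:sort} shows that $\Omega(n\log n)$ comparisons are necessary for Max-Cut.

Interval graphs are the graphs that are both chordal and free of asteroidal triples (AT-free)~\cite{LB}. Chordality alone does not give an approximation scheme unless $\mathrm P=\mathrm{NP}$~\cite{AA}. Our third result shows that AT-freeness alone does. AT-free graphs are the graphs of asteroidal number at most two, and they include permutation, trapezoid, and cocomparability graphs.

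\newcommand{\thmAT}{Given $\eps\in(0,1)$, an integer $\kappa\ge1$, and a Boolean Max-2-CSP instance whose constraint graph has $n$ vertices and asteroidal number at most $\kappa$, a randomized algorithm finds in time $2^{O(\kappa^6\eps^{-12})}n^{O(1)}$ an assignment whose expected value is at least $1-\eps$ times the optimum.}
\begin{theorem}\label{thm:at}\thmAT\end{theorem}

To our knowledge, no approximation scheme for Max-Cut was known even on permutation graphs. Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Class & Problem & Before & This paper\\
\midrule
interval & Max-Cut, Max-Bisection & $2^{O(\eps^{-2}\log^3(2/\eps))}n^2$~\cite{AA} & $2^{O(1/\eps)}n+O(n\log n)$\\
interval & Boolean Max-2-CSP & $n^{\mathrm{poly}(1/\eps)}$~\cite{DL} & $2^{\mathrm{poly}(1/\eps)}n^{O(1)}$\\
AT-free & Boolean Max-2-CSP & none known & $2^{\mathrm{poly}(1/\eps)}n^{O(1)}$\\
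\bottomrule
\end{tabular}
\caption{Running times for the ratio $1-\eps$. The last two rows are randomized.}\label{tab}
\end{table}

\subsection{Why known approaches do not suffice}

\emph{Twin classes.} The algorithm of~\cite{AA} rounds intervals until they form few groups of twins, and records a count for each group. An interval has two endpoints, so precision $\eps$ produces about $\eps^{-2}$ groups per scale. The numbers of scales, of levels, and of bits per count each add a logarithmic factor. Exact subtree totals cause the factor $n^2$.

\emph{Sampling.} The algorithm of~\cite{DL} guesses the values of a random sample. Accuracy $\eps$ takes about $\eps^{-2}$ samples, and the guesses multiply over the $\log n$ levels of a recursion.

\subsection{Further related work}

We take three ideas from~\cite{AA}: working in rank coordinates, storing each interval at the smallest cell of a hierarchy that contains it, and accounting for intervals that cover a cell through a single total. The final rebalancing for Max-Bisection is also from there. Rounded counters in dynamic programs were used by Lampis~\cite{Lam}, and flows that control partial sums in two orders by Knuth~\cite{Knu}.

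The proof of Theorem~\ref{thm:at} uses shifted distance layers in the manner of Baker~\cite{Bak}, sampling for dense instances~\cite{AKK,GGR}, and the symmetrization and contraction argument familiar from $\ell_1$ subspace embeddings~\cite{Tal}. The gadgets for Theorem~\ref{thm:lower} simplify the vertex gadgets and link intervals of~\cite{ABMR}. Deriving lower bounds for approximation schemes from short PCPs follows Marx~\cite{Marx}.

\subsection{Organization}

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} gives definitions. Sections~\ref{sec:structure} and~\ref{sec:scheme} prove Theorem~\ref{thm:main}. Sections~\ref{sec:at} and~\ref{sec:lower} prove Theorems~\ref{thm:at} and~\ref{thm:lower}, and each can be read on its own.

\section{Technical overview}\label{sec:overview}

\subsection{One bit per block}

Sort the intervals that enter a cell from the left by how far they reach. An interval inside the cell is adjacent to a prefix of this list. It therefore suffices to know, approximately, how many vertices of each prefix lie in $S$. We divide the list into $O(1/\eps)$ blocks and pretend that each block lies entirely on one side of the cut, carrying the rounding error from one block to the next. A state then has $O(1/\eps)$ bits in total, whatever scales and levels its intervals come from.

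\subsection{Paying for the errors}

The state is rounded afresh at every cell, so the errors must be summable. An interval that reaches $d$ positions into a cell of size $D$ is charged $d^{1/3}D^{2/3}$. The obvious charge $d$ is too small, since it requires about $1/\eps$ blocks for each scale of $d$. The charge $D$ is too large, since it can sum to about $m\log n$. With the intermediate charge, the numbers of blocks at the different scales and the charges at the different levels both form geometric series.

\subsection{Beyond interval graphs}

Give each edge a length equal to the larger degree of its ends. In an AT-free graph, distance layers in this metric are small. They yield a rooted forest with $O(m/\eps)$ ancestor--descendant pairs that include almost all edges. The bottom of the forest consists of pieces small enough for dense-graph methods. The top spans few edges, and we replace it by a random sample of which each piece sees only a bounded number of vertices.

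\subsection{The lower bound}

We place one rigid gadget per vertex of a graph $Q$ along the line, and one long interval per edge. Each gadget is balanced, so the intervals that pass over it gain nothing from its orientation. The cut of $Q$ then accounts for a $\Theta(1/|V(Q)|)$ fraction of all edges.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and unweighted, with $n$ vertices and $m$ edges, and $N(v)$ is the neighborhood of $v$. A random bisection cuts each edge with probability at least $1/2$, so $\mc(G)\ge\mb(G)\ge m/2$. We work on a word RAM whose words can hold $n$ and any table address, and comparing two input endpoints takes constant time. In Sections~\ref{sec:structure}--\ref{sec:at}, all hidden constants are absolute.

\paragraph{Constraint satisfaction.} A \emph{Boolean Max-2-CSP} instance assigns to each edge $uv$ of its constraint graph a satisfiable predicate on $x_u,x_v\in\{\pm1\}$. The goal is to satisfy as many predicates as possible. A random assignment shows that the optimum is at least $m/4$.

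\paragraph{Asteroidal number.} A vertex set $A$ is \emph{asteroidal} if, for each $a\in A$, the set $A\setminus\{a\}$ lies in one component of the graph obtained by deleting $a$ and $N(a)$. The \emph{asteroidal number} is the largest size of such a set. It does not increase when we pass to an induced subgraph.

\section{The hierarchy and its blocks}\label{sec:structure}

Fix an interval graph $G$ without isolated vertices, and a number $\delta\le1/2$ such that $1/\delta$ is a positive integer. To keep the arithmetic rational we use $w(s)=\lceil s^{1/3}\rceil$, which lies between $s^{1/3}$ and $2s^{1/3}$ for $s\ge1$.

\subsection{Rank coordinates}

Number the endpoints $1,\dots,2n$ from left to right, with left endpoints first in case of ties. This preserves the graph. We identify a vertex $v$ with its set of positions $I_v=\{\ell_v,\dots,r_v\}$ and put $L_v=r_v-\ell_v$. For each edge, exactly two of the four endpoints lie strictly inside the other interval. Hence
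\begin{equation}\label{eq:length}
\sum_v L_v=n+2m\le4m .
\end{equation}

\subsection{The hierarchy}

A \emph{cell} is a set of consecutive positions. For a cell $C$, let $V_C$ be the set of intervals with both endpoints in $C$, and $\partial C$ the set of those with exactly one. We split $\partial C$ into $\cL(C)$, the intervals with $\ell_v<\min C$, and $\cR(C)$, those with $r_v>\max C$. The \emph{reach} of $v\in\partial C$ is $d_C(v)=|I_v\cap C|\le L_v$, and the \emph{load} of $C$ is
\[
M(C)=|C|^{2/3}\sum_{v\in\partial C}d_C(v)^{1/3}.
\]

The root of the hierarchy is $\{1,\dots,2n\}$, and its leaves are single positions. A cell $C$ with $|C|\ge2$ is split into a left child $C_0$ and a right child $C_1$, each of size at most $3|C|/4$. Its \emph{own} intervals are $\cA(C)=V_C\setminus(V_{C_0}\cup V_{C_1})$. There are at least $\lfloor|C|/2\rfloor\ge|C|/3$ possible splits, and we take one that minimizes $\sum_{v\in\cA(C)}w(L_v)$. From now on, all cells are cells of this hierarchy. The sets $\cA(C)$ are cliques and partition $V(G)$.

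The split of $C$ is found by prefix sums in time $O(|C|)$, so the construction takes time $O(n\log n)$. Sizes change geometrically along a chain of nested cells. For every cell $C$, this gives
\begin{equation}\label{eq:sizes}
\sum_{C'\subseteq C}|C'|^{2/3}=\sum_{p\in C}\ \sum_{C':\,p\in C'\subseteq C}|C'|^{-1/3}=O(|C|).
\end{equation}

\begin{lemma}\label{lem:load}
$\sum_CM(C)=O(m)$.
\end{lemma}

\begin{proof}
If $v\in\cA(A)$, the cells $C$ with $v\in\partial C$ form two chains inside $A$. So $v$ contributes $O(|A|^{2/3}L_v^{1/3})$ to the sum. An interval $v\in V_A$ would be an own interval of $A$ for at most $L_v$ of the possible splits. The chosen split is no worse than the average, so
\[
\sum_{v\in\cA(A)}L_v^{1/3}\le\frac3{|A|}\sum_{v\in V_A}L_v\,w(L_v)\le\frac6{|A|}\sum_{v\in V_A}L_v^{4/3}.
\]
The total load is therefore at most a constant times $\sum_vL_v^{4/3}\sum_{A\supseteq I_v}|A|^{-1/3}$. The inner sum runs over a chain of cells larger than $L_v$, so it is $O(L_v^{-1/3})$. Now apply~\eqref{eq:length}.
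\end{proof}

\subsection{Blocks and rounding}

A \emph{list} of $C$ is a subset $\Lambda$ of $\cL(C)$ or of $\cR(C)$, ordered by decreasing reach. For $X\subseteq\Lambda$, let $X[i]$ be the number of members of $X$ among the first $i$ intervals of $\Lambda$. For $X,U\subseteq\Lambda$, put
\[
\dist(X,U)=\sum_u\bigl||N(u)\cap X|-|N(u)\cap U|\bigr|.
\]
Here $u$ ranges over the vertices with $\ell_u\in C$ if $\Lambda\subseteq\cL(C)$, and over those with $r_u\in C$ if $\Lambda\subseteq\cR(C)$.

An empty list has no blocks. For a nonempty list, let $D=|C|$ and
\[
K=\frac2{w(D)}\sum_{v\in\partial C}w(d_C(v)),\qquad\tau(i)=\frac{\delta(K+i)^2}K,
\]
so that $M(C)\le KD\le4M(C)$. Set $i_0=0$. As long as $i_{j-1}<|\Lambda|$ and $\delta(K+i_{j-1})<K$, set
\[
i_j=\min\{|\Lambda|,\ i_{j-1}+\lceil\tau(i_{j-1})\rceil\},
\]
and let the \emph{block} $B_j$ consist of the intervals numbered $i_{j-1}+1,\dots,i_j$. The intervals left over at the end form the \emph{tail}. Two sets $X,U\subseteq\Lambda$ are \emph{close} if $|X[i_j]-U[i_j]|<\tau(i_{j-1})$ for every block $B_j$.

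\begin{lemma}\label{lem:blocks}
Every list $\Lambda$ of $C$ has the following properties.
\begin{enumerate}
\item[(a)] It has at most $2/\delta$ blocks.
\item[(b)] Every $X\subseteq\Lambda$ is close to a union of blocks $\widehat X$, which is computed from the numbers $|X\cap B_j|$ in time $O(1/\delta)$.
\item[(c)] If $X$ and $U$ are close, then $\dist(X,U)\le96\,\delta M(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z_j=1+i_j/K$. For each block $B_j$ except the last, $z_j\ge z_{j-1}+\delta z_{j-1}^2$ and $\delta z_{j-1}<1$. Thus
\[
\frac1{z_{j-1}}-\frac1{z_j}\ge\frac\delta{1+\delta z_{j-1}}>\frac\delta2 .
\]
Since $z_0=1$, there are fewer than $2/\delta$ such blocks.

(b) Scan the blocks in order, and add $B_j$ to $\widehat X$ whenever this keeps $e_j=X[i_j]-\widehat X[i_j]$ nonnegative. If $B_j$ is added, then $e_j\le e_{j-1}$. Otherwise $0\le e_j\le|B_j|-1<\tau(i_{j-1})$. As $e_0=0$ and $\tau$ is positive and increasing, $0\le e_j<\tau(i_{j-1})$ holds for all $j$.

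(c) We first show that $|X[i]-U[i]|\le2\tau(i)$ for all $i$. If $i_{j-1}<i\le i_j$, the left side is at most $|X[i_j]-U[i_j]|+|B_j|-1<2\tau(i_{j-1})$. If $i$ is in the tail, then $\delta(K+i)\ge K$, and the left side is at most $i\le\tau(i)$.

By symmetry assume $\Lambda\subseteq\cL(C)$. Let $c(p)$ be the number of intervals in $\Lambda$ of reach at least $p$. A vertex whose left endpoint is the $p$th position of $C$ is adjacent to exactly the first $c(p)$ intervals of $\Lambda$, and there is at most one such vertex for each $p$. Moreover, $c(p)p^{1/3}\le\sum_{v\in\partial C}d_C(v)^{1/3}\le KD^{1/3}$, so $K+c(p)\le2K(D/p)^{1/3}$. Therefore
\[
\dist(X,U)\le\sum_{p=1}^D2\tau(c(p))\le8\delta K\sum_{p=1}^D(D/p)^{2/3}\le24\,\delta KD\le96\,\delta M(C).\qedhere
\]
\end{proof}

\section{The approximation scheme}\label{sec:scheme}

We keep the setting of Section~\ref{sec:structure}. We first restrict the choices for the own intervals of each cell, and then optimize an estimate of the cut over these choices.

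\subsection{Allowed sets}

Let $C$ be a cell with $\cA=\cA(C)\ne\emptyset$. The set $\cA$ forms a list $\Lambda_0\subseteq\cR(C_0)$ of $C_0$ and a list $\Lambda_1\subseteq\cL(C_1)$ of $C_1$, each with its own blocks. A \emph{type} is a triple $(U_0,U_1,s)$, where $U_j$ is a union of blocks of $\Lambda_j$ and $s\in\{0,\dots,1/\delta\}$. A set $Y\subseteq\cA$ \emph{has} this type if it is close to $U_j$ in $\Lambda_j$ for both $j$, and $\lfloor|Y|/\lceil\delta|\cA|\rceil\rfloor=s$. By Lemma~\ref{lem:blocks}, there are $2^{O(1/\delta)}$ types and every $Y$ has at least one.

Let $\cD(C)$ contain one set of each type that occurs. If $\cA(C)=\emptyset$, let $\cD(C)=\{\emptyset\}$. A set $S\subseteq V_C$ is \emph{allowed} for $C$ if $S\cap\cA(C')\in\cD(C')$ for every nonleaf cell $C'\subseteq C$. When no cell is named, we mean the root.

\begin{lemma}\label{lem:flow}
All families $\cD(C)$ can be computed in time $2^{O(1/\delta)}n+O(n\log n)$.
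\end{lemma}

\begin{proof}
The two lists and their blocks are found in time $O(|C|)$. Let $P_1,\dots,P_g$ be the blocks of $\Lambda_0$ followed by its tail, and define $P'_1,\dots,P'_h$ likewise for $\Lambda_1$. Take these sets as the nodes of a network. It has arcs $P_i\to P'_j$ of capacity $|P_i\cap P'_j|$, arcs $P_{i+1}\to P_i$ and $P'_j\to P'_{j+1}$, and an arc $P'_h\to P_g$.

Nonnegative integral circulations correspond to choices of the numbers $|Y\cap P_i\cap P'_j|$. The arc $P_{i+1}\to P_i$ carries $|Y\cap(P_1\cup\dots\cup P_i)|$, the arc $P'_j\to P'_{j+1}$ carries the analogous prefix count, and the last arc carries $|Y|$. Having a given type thus amounts to integer lower and upper bounds on these arcs. One flow computation on $O(1/\delta)$ nodes decides whether the type occurs, and a set $Y$ is read off in time $O(|\cA(C)|)$. Sum over the types and the $O(n)$ cells.
\end{proof}

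\begin{lemma}\label{lem:allowed}
For every $S\subseteq V(G)$ there is an allowed set $S'$ with $\bigl||S'|-|S|\bigr|\le\delta n$ and $\cut_G(S')\ge\cut_G(S)-O(\delta m)$.
\end{lemma}

\begin{proof}
Process the cells with $\cA=\cA(C)\ne\emptyset$ one at a time. Replace $Y=S\cap\cA$ by a set $Y'\in\cD(C)$ that shares a type with it. Then $\bigl||Y|-|Y'|\bigr|\le\delta|\cA|$, which gives the bound on the size.

For $u\notin\cA$, the number of cut edges between $u$ and $\cA$ changes by $\bigl||N(u)\cap Y|-|N(u)\cap Y'|\bigr|$ in absolute value. By Lemma~\ref{lem:blocks}(c) and the triangle inequality, the vertices with $r_u\in C_0$ or $\ell_u\in C_1$ contribute $O(\delta M(C_0)+\delta M(C_1))$ in total.

Every other neighbor of $\cA$ belongs to the clique $\Omega\supseteq\cA$ of intervals that contain both $\max C_0$ and $\min C_1$. The cut inside $\Omega$ depends only on $|S\cap\Omega|$, and changes by at most
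\[
(|\Omega|-1)\,\delta|\cA|\le\delta\sum_{v\in\cA}\deg(v).
\]
Sum over all cells and apply Lemma~\ref{lem:load}.
\end{proof}

\subsection{The tables}

For $S\subseteq V_C$ and $X\subseteq\partial C$, let $\val_C(S;X)$ count the edges cut by $S\cup X$ that have one end in $V_C$ and the other in $V_C\cup\partial C$. At the root, this is $\cut_G(S)$.

A \emph{state} of $C$ is a union of blocks of the two lists $\cL(C)$ and $\cR(C)$, so there are at most $2^{4/\delta}$ states. Applying Lemma~\ref{lem:blocks}(b) in both lists rounds any $X\subseteq\partial C$ to a state $\widehat X$. Every vertex of $V_C$ occurs in the sum that defines $\dist$ for each of the two lists, so
\begin{equation}\label{eq:round}
|\val_C(S;X)-\val_C(S;\widehat X)|=O(\delta M(C)).
\end{equation}

Suppose that $C$ is not a leaf. For $j\in\{0,1\}$, put
\[
Y=S\cap\cA(C),\qquad S_j=S\cap V_{C_j},\qquad X_j=(X\cup Y)\cap\partial C_j .
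\]
Let $\Loc_C(X,Y)$ count the edges cut by $X\cup Y$ inside $\cA(C)$ or between $\cA(C)$ and $\partial C$. Let $\cO_j$ be the set of intervals in $\partial C\setminus\partial C_j$ that contain $C_j$, and let
\[
\Cov_j(X,t)=t\,|\cO_j\setminus X|+(|V_{C_j}|-t)\,|\cO_j\cap X| .
\]
We have $\cA(C)\subseteq\partial C_j\subseteq\cA(C)\cup\partial C$. An interval of $\partial C\setminus\partial C_j$ has no endpoint in $C_j$, so it either lies in $\cO_j$ or misses $C_j$. No edge joins $V_{C_0}$ to $V_{C_1}$. Hence
\begin{equation}\label{eq:val}
\val_C(S;X)=\Loc_C(X,Y)+\sum_j\Bigl(\val_{C_j}(S_j;X_j)+\Cov_j(X,|S_j|)\Bigr).
\end{equation}

Our estimate follows~\eqref{eq:val}, but rounds both $X_j$ and $|S_j|$. Let $q_C=\lceil\delta\,w(|C|)^2\rceil$. Define $t_C$ and $\est_C$ to be zero at leaves, and otherwise put
\begin{align*}
t_C(S)&=q_C\Bigl\lfloor\bigl(|Y|+t_{C_0}(S_0)+t_{C_1}(S_1)\bigr)/q_C\Bigr\rfloor,\\
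\est_C(S;X)&=\Loc_C(X,Y)+\sum_j\Bigl(\est_{C_j}(S_j;\widehat{X_j})+\Cov_j(X,t_{C_j}(S_j))\Bigr).
\end{align*}
At the root we write $t(S)$ and $\est(S)$.

\begin{lemma}\label{lem:estimate}
Every $S\subseteq V(G)$ satisfies $0\le|S|-t(S)\le\sum_C(q_C-1)=O(\delta n)$ and $|\est(S)-\cut_G(S)|=O(\delta m)$.
\end{lemma}

\begin{proof}
We have $q_C-1\le4\delta|C|^{2/3}$. By~\eqref{eq:sizes}, every $S\subseteq V_C$ satisfies
\[
0\le|S|-t_C(S)\le\sum_{C'\subseteq C}(q_{C'}-1)=O(\delta|C|).
\]
This proves the first claim. It also shows that replacing $|S_j|$ by $t_{C_j}(S_j)$ changes $\Cov_j$ by $O(\delta|C_j||\cO_j|)$. Each interval of $\cO_j$ has reach at least $|C_j|$ in $C$, so $|C_j||\cO_j|\le M(C)$.

Let $e(C)$ be the maximum of $|\est_C(S;X)-\val_C(S;X)|$ over all $S$ and $X$. By~\eqref{eq:round} and~\eqref{eq:val},
\[
e(C)\le e(C_0)+e(C_1)+O\bigl(\delta(M(C)+M(C_0)+M(C_1))\bigr).
\]
The second claim follows from Lemma~\ref{lem:load}.
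\end{proof}

For a state $X$ of $C$, let $F_C(X,t)$ be the maximum of $\est_C(S;X)$ over the sets $S$ allowed for $C$ with $t_C(S)=t$. It is $-\infty$ if there is no such set.

\begin{lemma}\label{lem:time}
All tables $F_C$ can be computed in time $2^{O(1/\delta)}n+O(n\log n)$. A set attaining a given finite root entry can then be found in time $O(n)$.
\end{lemma}

\begin{proof}
By the definitions,
\[
F_C(X,t)=\max\Bigl\{\Loc_C(X,Y)+\sum_j\Bigl(F_{C_j}(\widehat{X_j},t_j)+\Cov_j(X,t_j)\Bigr)\Bigr\},
\]
where the maximum is over $Y\in\cD(C)$ and $t_0,t_1$ with $q_C\lfloor(|Y|+t_0+t_1)/q_C\rfloor=t$. We evaluate this bottom-up and store the maximizers for backtracking.

At each cell we first spend time $O(|C|+\delta^{-2})$ on two things. For each block of $\cL(C)$ and $\cR(C)$, we record the sizes of its intersections with $\cO_j$ and with the blocks of $\cL(C_j)$ and $\cR(C_j)$. For each own interval, we record the blocks of the children that contain it, and the lengths of the prefixes of $\cL(C)$ and $\cR(C)$ adjacent to it. Over all cells this takes time $O(n\log n+\delta^{-2}n)$.

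For each of the $2^{O(1/\delta)}$ pairs $(X,Y)$, these data give $\Loc_C(X,Y)$, $\widehat{X_j}$, and $|\cO_j\cap X|$ in time $O(\delta^{-2}(|\cA(C)|+1))$. Each $t_j$ is a multiple of $q_{C_j}$ in $[0,|C_j|]$, so there are $O(\delta^{-2}|C|^{2/3})$ pairs $(t_0,t_1)$. Finally, $\sum_C(|\cA(C)|+|C|^{2/3})=O(n)$ by~\eqref{eq:sizes}.
\end{proof}

\subsection{Proof of the main theorem}

\restate{thm:main}{\thmMain}

\begin{proof}
After sorting the endpoints, all degrees are obtained by prefix sums. Assume $m\ge1$. Set aside the isolated vertices, say $z$ of them, and let $n$ now count the remaining vertices. Compute the tables for the remaining graph. We show that both problems are solved with additive error $O(\delta m)$. Both optima are at least $m/2$, so some $\delta=\Theta(\eps)$ then suffices, and Lemmas~\ref{lem:flow} and~\ref{lem:time} give the running time.

\emph{Max-Cut.} Return an allowed set of maximum estimate. Lemmas~\ref{lem:allowed} and~\ref{lem:estimate} bound the error by $O(\delta m)$.

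\emph{Max-Bisection.} Let $k=\lfloor(n+z)/2\rfloor$. A set extends to a bisection by adding isolated vertices exactly when its size lies in $J=[k-z,k]$. Note that $\lfloor n/2\rfloor\in J$. Put $\beta=\delta n+\sum_C(q_C-1)=O(\delta n)$. Among the allowed sets for which $t(S)$ is within $\beta$ of $J$, take a set $S$ of maximum estimate. Lemma~\ref{lem:allowed}, applied to an optimal bisection, gives one such set. By Lemma~\ref{lem:estimate}, the cut of $S$ is at least the optimum minus $O(\delta m)$, and $|S|$ is within $2\beta$ of $J$.

If $|S|\notin J$, one side is too large. That side has at least $n/2$ vertices, and hence average degree at most $4m/n$. Move its vertices across in order of increasing degree until $|S|\in J$. At most $2\beta$ vertices move, and their total degree is at most $2\beta\cdot4m/n=O(\delta m)$.
\end{proof}

\section{Graphs of bounded asteroidal number}\label{sec:at}

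Up to an additive constant, the objective of a Boolean Max-2-CSP instance is
\begin{equation}\label{eq:quadratic}
f(x)=\sum_vh_vx_v+\sum_{\{u,v\}}s_{uv}x_ux_v,\qquad|s_{uv}|\le1,
\end{equation}
with $s_{uv}=0$ unless $uv$ is an edge. The lemmas below allow arbitrary coefficients $h_v$. The \emph{error} of $x$ is $\max f-f(x)$. Discarding $N$ quadratic terms changes the error of any assignment by at most $2N$.

In a rooted forest, we count a vertex among its own ancestors and descendants. Let $\dep(v)$ be the number of ancestors of $v$, and $D(v)$ its set of descendants. The \emph{volume} of the forest is $\Phi=\sum_v\dep(v)=\sum_v|D(v)|$. We use two published results.

\begin{theorem}[Kloks, Kratsch, and M\"uller~\cite{KKM}]\label{thm:target}
A connected graph of asteroidal number at most $\kappa$ has a set $T$ of at most $\kappa$ vertices such that every connected vertex set containing $T$ is dominating.
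\end{theorem}

\begin{theorem}[contraction; see~{\cite[Lemma~26.9]{SB}}]\label{thm:contraction}
Let $Z\subseteq\mathbb R^N$ be finite, let $\phi_1,\dots,\phi_N\colon\mathbb R\to\mathbb R$ be $1$-Lipschitz, and let $\sigma_1,\dots,\sigma_N$ be independent uniform signs. Then $\E\max_{\zeta\in Z}\sum_i\sigma_i\phi_i(\zeta_i)\le\E\max_{\zeta\in Z}\sum_i\sigma_i\zeta_i$.
\end{theorem}

\subsection{A forest of small volume}

\begin{lemma}\label{lem:forest}
Let $G$ have asteroidal number at most $\kappa$ and no isolated vertices, and let $\lambda\ge1$ be an integer. In time polynomial in $n$ and $\lambda$, one can find a rooted forest on $V(G)$ of volume at most $32\kappa\lambda m$ such that all but $2m/\lambda$ edges of $G$ join a vertex to an ancestor.
\end{lemma}

\begin{proof}
All degrees refer to $G$. Give each edge the length $\len(uv)=\max\{\deg u,\deg v\}$. We use a recursive procedure whose input is a power of two $\Delta$ and a set $U$ of vertices of degree at most $\Delta$. Initially $U=V(G)$ and $n\le\Delta<2n$.

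In each component $H$ of $G[U]$, pick any vertex $o$, and let $\pi(v)$ be the distance from $o$ to $v$ in $H$. An offset $\theta\in\{0,\dots,\lambda\Delta-1\}$ divides $H$ into \emph{slabs} according to the value of $\lfloor(\pi(v)+\theta)/(\lambda\Delta)\rfloor$. Take the offset that separates the fewest edges. In each slab, arrange the vertices of degree greater than $\Delta/2$ as a rooted path. Recurse on the other vertices of the slab with $\Delta/2$. If the path is nonempty, hang the resulting trees below its last vertex.

An edge $e$ is separated by at most $\len(e)$ offsets, so the chosen offset separates at most $\sum_{e\in E(H)}\len(e)/(\lambda\Delta)$ edges. Each edge $e$ occurs in at most one call for each power of two $\Delta\ge\len(e)$. Thus at most $2m/\lambda$ edges are ever separated. For any other edge, when the first of its ends is put on a path, the other end is in the same slab. One end is therefore an ancestor of the other.

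It remains to bound the size of a slab. By Theorem~\ref{thm:target}, some $\kappa$ shortest paths from $o$ together dominate $H$. A vertex that dominates a member of the slab has its value of $\pi$ in a fixed window of length $(\lambda+2)\Delta$. At each step of a shortest path, $\pi$ grows by at least the degree of the vertex being left. So the vertices of one path that lie in the window have total degree at most $(\lambda+3)\Delta$, and they dominate at most twice as many vertices. The slab thus has at most $2\kappa(\lambda+3)\Delta\le8\kappa\lambda\Delta$ vertices. Hence $|D(v)|\le16\kappa\lambda\deg v$ for all $v$.
\end{proof}

\subsection{Optimizing over a forest}

The first lemma is the standard sampling algorithm for dense instances~\cite{AKK,GGR}. We include a proof because we need unbounded linear terms.

\begin{lemma}\label{lem:dense}
For a function~\eqref{eq:quadratic} of $p$ variables and an integer $r\ge1$, an assignment of expected error $O(p^2/r)$ can be found in time $2^{O(r^3)}p^{O(1)}$.
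\end{lemma}

\begin{proof}
Divide the variables into $r$ parts of size at most $\lceil p/r\rceil$, and discard the at most $p^2/r$ quadratic terms inside parts. For $i\le r$ and $j\le r^2$, draw independent uniform indices $v_{ij}$. For every choice of signs $b_{ij}$, form an assignment by giving each variable $u$ of part $i$ the sign of
\[
\tilde c_u=h_u+\frac p{r^2}\sum_js_{uv_{ij}}b_{ij}.
\]
Return the best of these assignments.

Let $x^0$ be optimal, and obtain $x^i$ from $x^{i-1}$ by resetting part $i$ with $b_{ij}=x^{i-1}_{v_{ij}}$. Then $x^r$ is among the assignments tried. With the other parts fixed as in $x^{i-1}$, the objective is affine in part $i$. Let $c_u$ be its coefficients. Since $x^{i-1}$ is independent of the $i$th sample, $\tilde c_u$ has conditional mean $c_u$ and standard deviation at most $p/r$. Resetting $u$ loses at most $2|c_u-\tilde c_u|$. The total expected loss is at most $2p^2/r$.
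\end{proof}

\begin{lemma}\label{lem:sample}
Let a rooted forest of volume $\Phi$ on the variables of~\eqref{eq:quadratic} be given, and suppose that every quadratic term joins a vertex to an ancestor. For $\eta\in(0,1)$, an assignment of expected error $O(\eta\Phi)$ can be found in expected time $2^{O(\eta^{-6})}n^{O(1)}$.
\end{lemma}

\begin{proof}
Call $a$ \emph{high} if $|D(a)|\ge\dep(a)/\eta$, and \emph{low} otherwise. Ancestors of high vertices are high. The low vertices therefore split into maximal subtrees $P=D(\rho_P)$, which we call \emph{pieces}. Since $|P|<\dep(\rho_P)/\eta$,
\begin{equation}\label{eq:pieces}
\eta\sum_P|P|^2\le\sum_P\dep(\rho_P)|P|\le\Phi .
\end{equation}
Discard the terms between two high vertices. There are at most $\sum_{a\text{ high}}\dep(a)\le\eta\Phi$ of them. Also discard the terms between a piece $P$ and a high vertex $a$ with $\dep(a)<\eta\dep(\rho_P)$. By~\eqref{eq:pieces}, there are at most $\eta\Phi$ of those.

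Given an assignment $y$ of the low vertices, each high vertex can now be set optimally on its own. The resulting value is
\[
g(y)=\sum_Pf_P(y)+\sum_{a\text{ high}}|\psi_a(y)|,\qquad\psi_a(y)=h_a+\sum_{u\text{ low}}s_{au}y_u,
\]
where $f_P$ collects the terms inside $P$. It suffices to maximize $g$ with expected error $O(\eta\Phi)$.

\emph{Sampling.} Sample each high vertex $a$ independently with probability $p_a=\min\{1,\eta^{-2}/\dep(a)\}$, and let $\xi_a$ be its indicator. Put
\[
\tilde g(y)=\sum_Pf_P(y)+\sum_a\frac{\xi_a}{p_a}|\psi_a(y)|.
\]
Then $\E\tilde g(y)=g(y)$ for each fixed $y$. Only vertices with $p_a<1$ contribute to $\tilde g-g$, and in the next display $a$ ranges over these. Let $\xi'$ be an independent copy of $\xi$, and let $\sigma_a$ be independent uniform signs. We obtain
\begin{align*}
\E\max_y(\tilde g(y)-g(y))
&\le\E\max_y\sum_a\frac{\xi_a-\xi'_a}{p_a}|\psi_a(y)|
\le2\,\E\max_y\sum_a\sigma_a\frac{\xi_a}{p_a}|\psi_a(y)|\\
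&\le2\,\E\max_y\sum_a\sigma_a\frac{\xi_a}{p_a}\sum_us_{au}y_u
=2\sum_u\E\Bigl|\sum_a\sigma_a\frac{\xi_a}{p_a}s_{au}\Bigr|\\
&\le2\sum_u\Bigl(\sum_as_{au}^2/p_a\Bigr)^{1/2}\le2\eta\Phi .
\end{align*}
The first inequality is Jensen's, and the second uses the symmetry of $\xi_a-\xi'_a$. The third is Theorem~\ref{thm:contraction} for fixed $\xi$, with $\phi_a(\zeta)=|\xi_ah_a/p_a+\zeta|$. The fourth is Cauchy--Schwarz. In the last, the sum for $u$ has at most $\dep(u)$ nonzero terms, each at most $\eta^2\dep(u)$.

If $y^*$ maximizes $g$, then $\E\max\tilde g\ge\E\tilde g(y^*)=\max g$. So it suffices to maximize $\tilde g$ with expected error $O(\eta\Phi)$.

\emph{Solving the sampled instance.} We have $\tilde g(y)=\max_z\Psi(y,z)$, where $z$ assigns signs to the sampled vertices and
\[
\Psi(y,z)=\sum_Pf_P(y)+\sum_{a\text{ sampled}}z_a\psi_a(y)/p_a .
\]
Let the \emph{bag} $B(v)$ consist of the sampled ancestors $a$ of $v$ with $\dep(a)\ge\eta\dep(v)$. The terms that involve a piece $P$ depend on $z$ only through $B(\rho_P)$. For each assignment of this bag, apply Lemma~\ref{lem:dense} to these terms with $r=\lceil\eta^{-2}\rceil$. This defines an assignment $y(z)$ for every $z$.

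The function $\Psi(y(z),z)$ is a sum of functions that each depend on one bag, and the bags containing a given vertex form a subtree. Dynamic programming over the forest therefore maximizes it exactly in time $n^{O(1)}\sum_v2^{|B(v)|}$. Compare the result with $\Psi(y(z^*),z^*)$, where $z^*$ belongs to a maximizer of $\Psi$ and depends only on the sample. By Lemma~\ref{lem:dense} and~\eqref{eq:pieces}, the expected error is $O(\eta^2\sum_P|P|^2)=O(\eta\Phi)$.

Finally, $B(v)$ has at most $\dep(v)$ potential members, each sampled with probability at most $\eta^{-3}/\dep(v)$. Hence $\E\,2^{|B(v)|}\le\exp(\eta^{-3})$, which gives the expected running time.
\end{proof}

\subsection{Proof of the extension}

\restate{thm:at}{\thmAT}

\begin{proof}
Remove isolated vertices and apply Lemma~\ref{lem:forest} with $\lambda=\lceil64/\eps\rceil$. Discarding the quadratic terms of the exceptional edges costs at most $\eps m/16$. The forest has volume $O(\kappa m/\eps)$, so Lemma~\ref{lem:sample} with a suitable $\eta=\Theta(\eps^2/\kappa)$ has expected error at most $\eps m/16$. The total is at most $\eps/2$ times the optimum. If the algorithm exceeds $2/\eps$ times the bound on its expected running time, stop and return any assignment. By Markov's inequality, this loses at most a further $\eps/2$ times the optimum in expectation.
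\end{proof}

\section{Lower bounds on the running time}\label{sec:lower}

\subsection{The source problem}

Dinur's PCP of quasilinear size, followed by the linear-size gap-preserving reductions of Papadimitriou and Yannakakis, gives the following standard statement. Parallel edges are removed by subdividing every edge twice.

\begin{theorem}[\cite{Din,PY}]\label{thm:pcp}
There are a constant $\gamma>0$ and a polynomial-time algorithm that maps a 3-CNF formula of length $s$ to a graph $Q$ with $s(\log s)^{O(1)}$ vertices and a number $c$, such that $\mc(Q)\ge c$ if the formula is satisfiable and $\mc(Q)<(1-\gamma)c$ otherwise.
\end{theorem}

\subsection{The reduction}

Let $Q$ have vertices $1,\dots,k$ and $m_Q\ge1$ edges, and let $b\ge6m_Q$ be an integer. The \emph{gadget} of vertex $i$ consists of four sets of $b$ intervals:
\begin{itemize}
\item $K_i$, copies of $[10i,10i+5]$, and $K'_i$, copies of $[10i+4,10i+9]$;
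\item $J_i$, disjoint subintervals of $[10i+2,10i+3]$, and $J'_i$, disjoint subintervals of $[10i+6,10i+7]$.
\end{itemize}
For each edge $ij$ of $Q$ with $i<j$, add the \emph{link} $[10i+8,10j+1]$. Among gadget intervals, it meets exactly $K'_i$, $K_j$, and all intervals of the gadgets strictly between $i$ and $j$. The resulting interval graph $G$ has
\[
m\le4kb^2+4kb\,m_Q+m_Q^2/2\le5kb^2
\]
edges. We describe a cut by signs $x$ and define its \emph{energy} as $W(x)=\sum_{uv\in E(G)}x_ux_v=m-2\cut_G(x)$.

Gadget $i$ is in the \emph{ground state} $\sigma_i\in\{\pm1\}$ if $K_i\cup J'_i$ has sign $\sigma_i$ and $K'_i\cup J_i$ has sign $-\sigma_i$. Its internal edges then have energy $W_0=-2b^2-b$.

\begin{lemma}\label{lem:ground}
In any assignment, any one gadget can be put into a ground state without increasing $W$.
\end{lemma}

\begin{proof}
Let $a,a',y,y'\in[-1,1]$ be the average signs on $K_i,K'_i,J_i,J'_i$. The internal energy of the gadget exceeds $W_0$ by
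\[
b^2\Bigl(\tfrac12(a+a')^2+(1+ay)+(1+a'y')\Bigr).
\]
We claim that this excess is at least $bh/3$, where $h$ is the number of sign changes needed to reach the nearest ground state. The lemma follows, since each sign change adds at most $2m_Q\le b/3$ to the energy of the edges at links.

If $aa'>0$, put $s=|a|+|a'|$. The excess is at least $b^2(s^2/2+2-s)\ge3b^2/2$, while $h\le4b$.

Otherwise we may assume $a\ge0\ge a'$, because the claim is invariant under negating the gadget. Then
\[
h\le\tfrac b2\bigl((1-a)+(1+y)+(1+a')+(1-y')\bigr).
\]
We have $1+ay\ge1-a$ and $1+ay\ge(1+y)/2$, so $3(1+ay)\ge(1-a)+(1+y)$. In the same way, $3(1+a'y')\ge(1+a')+(1-y')$. The excess is thus at least $2bh/3$.
\end{proof}

\begin{lemma}\label{lem:decode}
From a cut of $G$ of size at least $(1-\eps)\mc(G)$, one can compute in polynomial time a cut of $Q$ of size at least $\mc(Q)-5\eps kb-m_Q^2/(2b)$.
\end{lemma}

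\begin{proof}
Let $x$ be the given cut. Put every gadget into a ground state by Lemma~\ref{lem:ground}, and return $\sigma=(\sigma_1,\dots,\sigma_k)$. The signs in a ground state sum to zero. So the edges between the link $ij$ and the gadgets have energy $\pm b(\sigma_j-\sigma_i)$, according to the sign of the link. The edges among links have energy at most $m_Q^2/2$ in absolute value. Hence
\[
W(x)\ge kW_0-2b\cut_Q(\sigma)-m_Q^2/2 .
\]
Choosing the ground states from a maximum cut of $Q$, and the better sign for each link, gives
\[
\min W\le kW_0-2b\mc(Q)+m_Q^2/2 .
\]
Since $W(x)-\min W\le2\eps m\le10\eps kb^2$, the lemma follows.
\end{proof}

\subsection{Proof of the lower bound}

\restate{thm:lower}{\thmLower}

\begin{proof}
As noted in~\cite{AA}, Max-Cut reduces to Max-Bisection by adding $n$ isolated vertices, so we may assume a scheme for Max-Cut. Take $b=\lceil6m_Q/\gamma\rceil\le7m_Q/\gamma$ and $\eps=\gamma^2/(84k)$. The graph $G$ has $k^{O(1)}$ vertices, and the loss in Lemma~\ref{lem:decode} is at most
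\[
\frac{5\gamma m_Q}{12}+\frac{\gamma m_Q}{12}=\frac{\gamma m_Q}2\le\gamma\mc(Q).
\]
This proves the first statement. Applying it to the graphs of Theorem~\ref{thm:pcp} proves the second.
\end{proof}

\begin{proposition}\label{prop:sort}
A deterministic algorithm that accesses endpoints only through comparisons, and approximates Max-Cut on interval graphs within any positive factor, makes $\Omega(n\log n)$ comparisons in the worst case.
\end{proposition}

\begin{proof}
Run the algorithm on $n$ distinct one-point intervals. The outcomes of its comparisons generate a partial order. Suppose that two points on the same side of the output are incomparable. Then the same outcomes occur on an input in which exactly these two points coincide, and the algorithm fails to cut the only edge of that input. So the partial order is a union of two chains, and has at most $2^n$ linear extensions. The decision tree therefore has at least $n!/2^n$ leaves.
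\end{proof}

\section*{AI methodology}
This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
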